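\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\title[Galvin's problem revisited]{Galvin's problem in higher dimensions revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Raghavan and Todorcevic that the
$(n+2)$-element subsets of a Hausdorff space of size $\aleph_n$ can be colored
with $\aleph_0$ colors so that no topological copy of $\QQ$ omits a color.
The proof consists of one extension lemma and one recursion.
It applies to every non-empty subspace without isolated points.
It also yields the theorem of Todorcevic and Weiss on $\sigma$-discrete metric
spaces, together with versions of that theorem in all higher dimensions.
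\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a topological space and let $k,l,t$ be positive integers. We write
\[
 X\rightarrow(\QQ)^k_{l,t}
\]
if, however the $k$-element subsets of $X$ are colored with $l$ colors, at most
$t$ colors appear inside some subspace of $X$ homeomorphic to $\QQ$.
If one $t$ serves for all $l$, the least such $t$ is called the
\emph{$k$-dimensional Ramsey degree of $\QQ$ in $X$}.

Galvin conjectured in 1970 that the $2$-dimensional degree of $\QQ$ in $\RR$
equals $2$. Raghavan and Todorcevic~\cite{RT20} derived this from large
cardinals, and Eisworth~\cite{Eis} weakened their hypothesis.
Inamdar~\cite{Ina} then found a proof in ZFC, which covers every metric space
that is not $\sigma$-discrete. This note concerns the negative results that
delimit these theorems. To state them, say that a coloring
$c:[X]^k\rightarrow\omega$ is \emph{full on} $R\subseteq X$ if it takes every
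value in $\omega$ on $[R]^k$.

\begin{Theorem}[Baumgartner~\cite{Bau}]\label{thm:baum}
Every countable Hausdorff space has a coloring of pairs that is full on each
subspace homeomorphic to $\QQ$.
\end{Theorem}

An unpublished theorem, recorded in \cite[Theorem~2]{RT23}, reaches the same
conclusion for some uncountable spaces.

\begin{Theorem}[Todorcevic and Weiss]\label{thm:tw}
Every $\sigma$-discrete metric space has a coloring of pairs that is full on
each subspace homeomorphic to $\QQ$.
\end{Theorem}

In higher dimensions, cardinality alone is an obstruction.

\begin{Theorem}[Raghavan and Todorcevic~\cite{RT23}]\label{thm:rt}
For $n\in\omega$, every Hausdorff space $X$ of size $\aleph_n$ has a coloring
$c:[X]^{n+2}\rightarrow\omega$ that is full on each subspace homeomorphic
to $\QQ$.
\end{Theorem}

Our aim is a simpler proof of Theorem~\ref{thm:rt}. The proof in \cite{RT23},
which is the only one known to us, has three parts. First, a theorem of
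Kuratowski~\cite{Kur} supplies a set mapping with finite values. Second, a given
copy of $\QQ$ is thinned out to a copy of order type $\omega$ in a well-ordering
of $X$. This takes a recursive construction in a compatible metric, followed by
Sierpi\'nski's characterization of $\QQ$. Third, the set mapping and a system of
disjoint neighborhoods are used to define a partial map on $[X]^{n+2}$.
Its iteration is shown to terminate, the color of a set is the number of steps
taken, and the colors $0,1,2,\dotsc$ are realized in turn.

The proof below uses a single lemma, whose base case is just the Hausdorff
property. The lemma copies an arbitrary coloring onto neighborhoods of points.
Applied repeatedly to the colors defined so far, increased by one, it produces a
coloring whose set of values on a suitable open piece of the given subspace is
closed under successor. That is already enough. No set mapping or iterated map
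is introduced, no particular color has to be located, and no new copy of $\QQ$
is constructed.

Since the subspace need not be countable or metrizable, the coloring is full on
every non-empty dense-in-itself subspace (Theorem~\ref{thm:main}). Since no
finite set mapping is needed, the same argument proves Theorem~\ref{thm:tw} and
extends it to higher dimensions (Corollary~\ref{cor:metric}).

Several ingredients are borrowed. The idea of raising a color by one, by
exchanging a point for a later point close to it, is taken from \cite{RT23},
whose authors trace their argument to \cite{Bau}. The induction on $n$ through
initial segments in Lemma~\ref{lem:ext} is Kuratowski's. Our choice of a minimal
open set is a variant of the first step of the thinning argument in
\cite[Lemma~6]{RT23}; the point is that the rest of that argument can be
dropped. Settling for a final segment of the colors, and then recoloring, is a
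standard device in the theory of oscillations. See \cite{FV} for a survey of
that theory, including a short proof of Theorem~\ref{thm:baum} for the space
$\QQ$. We have not seen the original proof of Theorem~\ref{thm:tw}, and it may
resemble the case $n=0$ of ours.

\section{Notation}\label{sec:notation}

We work in ZFC. An ordinal is the set of all smaller ordinals, $[Y]^k$ is the
family of $k$-element subsets of $Y$, and $c''A$ is the image of $A$ under $c$.
In particular, $[Y]^0=\{\emptyset\}$. Neighborhoods are open.
A space is \emph{dense-in-itself} if it has no isolated points. In a
dense-in-itself Hausdorff space, every non-empty open set is infinite.
A space is \emph{$\sigma$-discrete} if it is a union of countably many discrete
subspaces. The well-orderings we put on a space need not be related to its
topology.

\section{The main result}\label{sec:main}

A function on a finite subset of a Hausdorff space extends to a function on the
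whole space that is constant near each of the given points. The following lemma
steps this fact up to infinite sets, at the cost of one dimension for each
aleph.

\begin{Lemma}\label{lem:ext}
Let $X$ be a Hausdorff space, let $n\in\omega$, and let $Y\subseteq X$ with
$|Y|<\aleph_n$. For every $g:[Y]^{n+1}\rightarrow\omega$ there is
$G:[Y]^n\times X\rightarrow\omega$ such that each $v\in[Y]^{n+1}$ has an element
$a$ satisfying
\[
 G(v\setminus\{a\},x)=g(v)\quad\text{for all $x$ in some neighborhood of $a$.}
\]
\end{Lemma}

\begin{proof}
We use induction on $n$. If $n=0$, then $Y$ is finite, so its points have
pairwise disjoint neighborhoods. Let $G(\emptyset,\cdot)$ equal $g(\{a\})$ on
the neighborhood of $a\in Y$, and $0$ outside these neighborhoods.

If $n>0$, well-order $Y$ so that the set $Y_y$ of predecessors of any $y\in Y$
has size less than $\aleph_{n-1}$. The induction hypothesis, applied to $Y_y$
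and the function $w\mapsto g(w\cup\{y\})$ on $[Y_y]^n$, gives a function $G_y$.
For $s\in[Y]^n$ with last element $y$, put $G(s,x)=G_y(s\setminus\{y\},x)$.
If $v\in[Y]^{n+1}$ has last element $y$, then the point $a$ that works for
$v\setminus\{y\}$ and $G_y$ also works for $v$ and $G$, because $y$ is still
the last element of $v\setminus\{a\}$.
\end{proof}

The next statement contains Theorem~\ref{thm:rt}, as $\QQ$ is dense-in-itself.

\begin{Theorem}\label{thm:main}
Let $n\in\omega$ and let $X$ be a Hausdorff space with $|X|\leq\aleph_n$.
Then some coloring $c:[X]^{n+2}\rightarrow\omega$ is full on every non-empty
dense-in-itself $R\subseteq X$.
\end{Theorem}

\begin{proof}
Identify the set $X$ with an ordinal in such a way that $|y|<\aleph_n$ for all
$y\in X$. We define $d:[X]^{n+2}\rightarrow\omega$ by recursion, coloring at
stage $y$ the sets whose second largest element is $y$. When stage $y$ begins,
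$d(v\cup\{y\})$ is already defined for every $v\in[y]^{n+1}$, since $\max(v)<y$.
Apply Lemma~\ref{lem:ext} to $Y=y$ and $g(v)=d(v\cup\{y\})+1$, and use the
resulting $G$ to set
\[
 d(s\cup\{y,x\})=G(s,x)\qquad\text{for $s\in[y]^n$ and $y<x\in X$.}
\]
Thus for every $u\in[X]^{n+2}$, with $y=\max(u)$, there are
$a\in u\setminus\{y\}$ and a neighborhood $U$ of $a$ such that
\begin{equation}\label{eq:step}
 d\bigl((u\setminus\{a\})\cup\{x\}\bigr)=d(u)+1
 \qquad\text{for all $x\in U$ with $x>y$.}
\end{equation}

Now let $R\subseteq X$ be non-empty and dense-in-itself. Among the non-empty
relatively open subsets of $R$, choose $V$ that is included in the least
possible ordinal $\lambda$. Given $u\in[V]^{n+2}$, take $y$, $a$ and $U$ as
above. The set $(V\cap U)\setminus\{y\}$ is relatively open in $R$ and contains
$a$. Since $y<\lambda$, this set is not included in $y$, so it has an element
$x>y$. By \eqref{eq:step}, the color $d(u)+1$ also occurs on $[V]^{n+2}$.

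So $d''[V]^{n+2}$ is closed under successor. It is non-empty because $V$ is
infinite, and hence it contains all sufficiently large natural numbers.
Therefore $c=\pi\circ d$ is as required, where $\pi:\omega\rightarrow\omega$ is
any fixed function that takes each value infinitely often.
\end{proof}

Reducing $c$ modulo $t+1$ recovers the consequence for Ramsey degrees that was
drawn in \cite{RT23}.

\begin{Cor}[\cite{RT23}]\label{cor:degree}
If $X$ is a Hausdorff space with $|X|\leq\aleph_n$, then
$X\not\rightarrow(\QQ)^{n+2}_{t+1,t}$ for all $t\geq1$. In particular, if $\QQ$
has a Ramsey degree in $\RR$ in every dimension, then $|\RR|>\aleph_n$ for all
$n\in\omega$.
\end{Cor}

We end with an application that is not needed for Theorem~\ref{thm:rt}.
Its case $n=0$ gives Theorem~\ref{thm:tw}.

\begin{Cor}\label{cor:metric}
Let $n\in\omega$ and let $X$ be a metric space, of any cardinality, that is a
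union of at most $\aleph_n$ discrete subspaces. Then some coloring
$c:[X]^{n+2}\rightarrow\omega$ is full on every non-empty dense-in-itself
$R\subseteq X$.
\end{Cor}

\begin{proof}
The proofs of Lemma~\ref{lem:ext} and Theorem~\ref{thm:main} use cardinality
only through the following two facts, in which ``$m$-small'' means ``of size
less than $\aleph_m$''.
\begin{enumerate}
\item[(a)] The points of a $0$-small set have pairwise disjoint neighborhoods
in $X$.
\item[(b)] An $(m+1)$-small set can be well-ordered so that the predecessors of
each point form an $m$-small set.
\end{enumerate}
Redefine $Y\subseteq X$ to be \emph{$m$-small} if it is a union of fewer than
$\aleph_m$ closed discrete subsets of $X$. It suffices to check (a) and (b) for
this notion, and to check that $X$ is $(n+1)$-small.

For (a), a $0$-small set $Y$ is closed and discrete. For $a\in Y$, choose
$\epsilon_a>0$ such that every other point of $Y$ is at distance at least
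$2\epsilon_a$ from $a$. The open balls with center $a$ and radius $\epsilon_a$
are pairwise disjoint.

For (b), note that subsets of closed discrete sets are closed and discrete.
So an $(m+1)$-small set is a disjoint union
$\bigcup_{\alpha<\omega_m}D_\alpha$ of closed discrete sets, possibly empty.
Well-order each $D_\alpha$, and put $D_\beta$ before $D_\alpha$ when
$\beta<\alpha$. The predecessors of a point of $D_\alpha$ lie in
$\bigcup_{\beta\leq\alpha}D_\beta$, so they form an $m$-small set.

Finally, let $D$ be a discrete subspace of $X$. For each integer $j\geq1$, the
points of $D$ at distance at least $1/j$ from all other points of $D$ form a
closed discrete subset of $X$, and these countably many sets cover $D$.
Hence $X$ is $(n+1)$-small.
\end{proof}

\end{document}
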